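# A converse to Noether's theorem for dynamical C\*-algebras, and consistency of the unitary Master Ward Identity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Brunetti, Dütsch, Fredenhagen and Rejzner [1] associate a C\*-algebra $\mathfrak A(M,L,\zeta)$ to a spacetime $M$, a Lagrangian $L$ and an anomaly $\zeta$. Their main result is the Anomalous Noether Theorem: on each bounded region, a symmetry of $L$ acts as an inner automorphism composed with a renormalization group transformation. In particular, anomaly-free symmetries are locally inner. Two questions remain.

1. Is the renormalization group factor a real obstruction, or can it be absorbed into the unitary?
2. Is the algebra nonzero? If it is zero, both the Noether theorem and the time-slice theorem of [1] are empty.

The second question already arises for the underlying algebra of Buchholz and Fredenhagen [2]. Their identification $S(c)=e^{ic}$ presupposes that the other relations do not force $S(c)=1$. Fock representations are known for at most quadratic functionals [3], and the Ward identity is known in formal perturbation theory [1,4]. The algebra remains in use [5], but I know of no previous answer to either question. The Noether theorem of [6] concerns a different setting, von Neumann algebras with the split property.

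We answer both questions for all interactions, on all globally hyperbolic spacetimes of dimension $d\ge3$, for a large class of anomalies:

* A symmetry is locally inner **if and only if** its anomalous field renormalization is trivial (Theorem A).
* The algebra is nonzero, and two S-matrices coincide only when the Ward identity says so (Theorem B).

Some hypothesis on the anomaly is necessary. Section 7 gives an anomaly allowed in [1] whose algebra is zero.

The proofs use van Kampen diagrams. The innermost-loop argument in Lemma 4 is modelled on Haefliger's argument for analytic foliations. Lemma 9 is a conformal version of Sunada's observation that generic metrics have no local isometries. The Fourier argument in Section 6 is standard for group von Neumann algebras.

## 2. Setting and results

### The algebra

Let $M$ be connected, of dimension $d\ge3$, and let $\phi\in C^\infty(M,\mathbb R^n)$. As in [1], Lagrangians have the form
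$$\big(\tfrac12g^{-1}(d\phi,d\phi)+V_0(x,\phi)+V_1(x,\phi)\cdot d\phi\big)\,d\mu_g ,$$
with $g$ globally hyperbolic and $V_0,V_1$ smooth. Fix such an $L$, with metric $g_0$.

Let $\mathcal F$ be the set of compactly supported local functionals $F$, constants included, for which $L+F$ is again of this form. Its metric $g_F$ is time oriented like $g_0$ outside a compact set. We say "$F=F'$ near $C$" if $\operatorname{supp}(F-F')\cap C=\emptyset$. Constants have empty support.

Let $\mathcal G$ be the group of automorphisms of $M\times\mathbb R^n$ generated by compactly supported diffeomorphisms and compactly supported redefinitions $\phi\mapsto A\phi+\psi$. Here $A(x)$ is a positive multiple of an orthogonal matrix, as is needed to preserve $\mathcal F$ (see [5]). Write $\bar k$ for the diffeomorphism underlying $k\in\mathcal G$. Call $k$ *vertical* if $\bar k=\mathrm{id}$, and a *shift* if also $A=1$.

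The group acts on functionals by $k_*$, and on $\mathcal F$ by $k_LF=k_*F+\delta_kL$, where $\delta_kL=\int(k_*L-L)$. An *anomaly* is a cocycle $k\mapsto\zeta_k$ with values in the renormalization group of [1]. We use the following facts from [1, §§4–5]. The formula $k\cdot F=k_L\zeta_k^{-1}F$ defines an action of $\mathcal G$ on $\mathcal F$, and:

* **(P1)** $\operatorname{supp}(k\cdot F-k\cdot F')=\bar k\operatorname{supp}(F-F')$.
* **(P2)** $\operatorname{supp}(k\cdot F-F)\subset\operatorname{supp}k$. If $F=F'$ near $\operatorname{supp}k$, then $k\cdot F-k\cdot F'=F-F'$.
* **(P3)** $k\cdot(G+F+H)=k\cdot(G+F)-k\cdot G+k\cdot(G+H)$ if $F,H$ have disjoint supports.
* **(P4)** $g_{k\cdot F}$ is conformal to $\bar k_*g_F$.
* **(P5)** $k\cdot(F+H)=k\cdot F+k_*H$ if $H$ is affine in $\phi$.

Each $\zeta_k$ has the same five properties with $\bar k$ and $k_*$ replaced by the identity. It also commutes with $\psi_L$ for shifts $\psi$.

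The algebra $\mathfrak A=\mathfrak A(M,L,\zeta)$ is the universal C\*-algebra generated by unitaries $S(F)$, $F\in\mathcal F$, with
$$S(G+F+H)=S(G+F)S(G)^{-1}S(G+H)\quad\text{if }\operatorname{supp}F\cap J_G^-(\operatorname{supp}H)=\emptyset,\tag{1}$$
$$S(k\cdot F)=S(F)\quad(k\in\mathcal G),\tag{2}$$
$$S(c)=e^{ic}\quad(c\in\mathbb R),\qquad S(\psi_LF)=S(F)\quad(\psi\text{ a shift}).\tag{3}$$

### The known theorem

Let $h$ be a symmetry of $L$ in the sense of [1, §7]. Thus $h$ is a transformation as above, without the support restriction, which lies in the identity component and leaves $L$ invariant.

For relatively compact open $O$, choose a *local approximation* $k\in\mathcal G$, meaning that $k_*F=h_*F$ whenever $\operatorname{supp}F\subset O$. For such $F$, the *field renormalization*
$$\theta_hF=\zeta_kF-\zeta_k0$$
does not depend on $k$ [1, §8].

**Anomalous Noether Theorem** [1, Theorem 7.3]. *If $O$ is also causally convex, there is a unitary $U\in\mathfrak A$ such that*
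$$S(h_*F)=U\,S(\zeta_k0)^{-1}S(\zeta_kF)\,U^*\qquad(\operatorname{supp}F\subset O).\tag{4}$$

### New results

Call $\zeta$ **regular** if $\zeta_\psi F-F\in2\pi\mathbb Z$ for all shifts $\psi$ and all $F$, and one of the following holds.

* **(I)** $\zeta$ is *central*: $\zeta_kF-F$ is a constant functional for all $k$ and $F$.
* **(II)** $n=1$, and whenever $k=(A,\psi)$ is vertical and $k\cdot F-F$ is affine in $\phi$ near $p$, we have $A=1$ near $p$.

The trivial anomaly is regular. Condition (II) holds if $\zeta$ leaves kinetic terms unchanged. It can fail only if the anomaly exactly cancels the factor $A^2$ that a rescaling produces in the kinetic term.

Let $\mathcal F_0(O)$ be the set of $F$ joined to $0$ by a path in $\mathcal F$ whose supports stay in a compact subset of $O$ and whose metrics vary continuously in the uniform norm. It contains all potentials supported in $O$ and all small changes of the metric there.

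**Theorem A.** *Let $\zeta$ be regular and let $h$ be a symmetry of $L$.*

*(a) Let $O$ be open and relatively compact. If a unitary $U\in\mathfrak A$ satisfies $US(F)U^*=S(h_*F)$ for all $F\in\mathcal F_0(O)$, then $\theta_hF-F\in2\pi\mathbb Z$ for all $F\in\mathcal F_0(O)$.*

*(b) Such a unitary exists for every $O$ if and only if $\theta_hF-F\in2\pi\mathbb Z$ for all $F\in\mathcal F_0(M)$.*

**Theorem B.** *Let $\zeta$ be regular. Then $\mathfrak A\neq0$, and $\mathfrak A$ has a tracial state with*
$$\operatorname{tr}\big(S(F')^*S(F)\big)=\begin{cases}e^{ic}&\text{if }F=k\cdot F'+c\text{ with }k\in\mathcal G,\ c\in\mathbb R,\\0&\text{otherwise.}\end{cases}$$
*The pair $(k,c)$ is unique when it exists. In particular, $S(F)=S(F')$ if and only if $F\in\mathcal G\cdot F'+2\pi\mathbb Z$.*

Taking $\zeta$ trivial shows that the algebras of [2,3] are nonzero for $d\ge3$. For central anomalies we obtain an exact criterion: $\mathfrak A\ne0$ if and only if $\zeta_\psi F-F\in2\pi\mathbb Z$ for all shifts and all $F$. Necessity follows at once from (2) and (3).

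Formula (4) is used only for the "if" part of A(b). We make no claim about positive-energy states, or about non-central anomalies with $n>1$.

We use standard causality theory, including smooth Cauchy splittings [7] and the stability of global hyperbolicity under uniformly small perturbations on a compact set [8]. Until Section 7, $\zeta$ is regular.

## 3. Geometric preliminaries

**Lemma 1 (cuts).** *Let $G,G+F,G+H\in\mathcal F$ satisfy the support condition in (1). Then $G+F+H\in\mathcal F$. The four metrics have a common spacelike Cauchy surface $\Sigma$, with common causal future $C^+$ and past $C^-$, such that $\operatorname{supp}F\cap C^-=\emptyset=\operatorname{supp}H\cap C^+$.*

*Proof.* For $g_G$, the closed sets $J^+(\operatorname{supp}F)$ and $J^-(\operatorname{supp}H)$ are disjoint. The complement of their union is open and causally convex, and meets every inextendible causal curve. A smooth spacelike Cauchy surface $\Sigma$ of this complement is therefore one of $M$.

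The surface $\Sigma$ is connected and is spacelike for $g_{G+F}$. So future-directed $g_{G+F}$-causal curves always cross it in the same direction. An inextendible one leaves every compact set at both ends, where it is $g_G$-causal. It thus starts below $\Sigma$, ends above it, and crosses once. The same holds for $g_{G+H}$.

The fourth metric equals $g_{G+F}$ near $C^+$ and $g_{G+H}$ near $C^-$. Its inextendible causal curves therefore also cross $\Sigma$ exactly once, so it is globally hyperbolic. ∎

**Rays.** On an inextendible null geodesic $\ell$ with affine parameter $s$, consider
$$u''+\tfrac1{d-2}\operatorname{Ric}(\ell',\ell')\,u=0 .$$
A *ray* is a pair $(\ell,\tau)$, where $\tau:\ell\to\mathbb R$ is a continuous argument of $u_1+iu_2$, for real solutions $u_1,u_2$ with positive Wronskian. Since $|u_1+iu_2|^2\tau'$ is a positive constant, $\tau$ is injective and a ray is determined by its germ at any point.

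Rays are conformally invariant; this is the classical projective parameter [9]. Indeed, under $g\mapsto\omega^2g$ the coefficient of $u$, computed with the old tangent vector, changes by $\omega(\omega^{-1})''$. The substitution $d\tilde s=\omega^2ds$, $\tilde u=\omega u$ then preserves the equation.

For $F\in\mathcal F$, let $\Omega_F^\pm$ send a ray of $g_F$ to the ray of $g_0$ with the same future ($+$) or past ($-$) end. These maps are bijections.

**Lemma 2 (propagation).** *Let $k\in\mathcal G$ and $F\in\mathcal F$.*

*(a) If $\bar k$ is conformal for $g_F$, then $k$ is vertical.*

*(b) Let $k$ be vertical, $p\in\operatorname{supp}k$, and $k\cdot F=F$ near $p$. Then $p$ is an accumulation point of both sets $\operatorname{supp}k\cap J_F^\pm(p)$.*

*(c) If $k$ is vertical and $K=\operatorname{supp}(k\cdot F-F)$, then $\operatorname{supp}k\subset J_F^+(K)\cap J_F^-(K)$.*

*In particular, $k\cdot F=F+c$ forces $k=1$ and $c=0$.*

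*Proof.* (a) The map $\bar k$ fixes the ends of each ray, and hence the ray. Since $\tau$ is injective, it fixes every point.

(b) Write $k=(A,\psi)$. We first note that $k_LF=F$ near $p$. In case (I) this is immediate. In case (II), $k$ agrees near $p$ with a shift, and we use (P1), (P2) and the assumption on $\zeta_\psi$.

The Euler–Lagrange expression of $L+F$ has the form $E(\phi)=-\Box\phi+b(x,\phi,d\phi)$. Near $p$ it satisfies $A^TE(A\phi+\psi)=E(\phi)$. With $w_\phi=(A-1)\phi+\psi$, this reads
$$E(\phi+w_\phi)-E(\phi)=-(A^T)^{-1}(A-1)^TE(\phi).$$
Take the constant fields $\phi=0,e_1,\dots,e_n$. The columns of $A-1$ are $w_{e_a}-w_0$. Applying the integral mean value formula to $b$, we see that $w=(w_0,w_{e_1},\dots,w_{e_n})$ solves a homogeneous linear normally hyperbolic system near $p$. Its support is $\operatorname{supp}k$.

If $p$ were isolated in $\operatorname{supp}w\cap J^+(p)$, the data of $w$ on a spacelike surface just after $p$ would vanish near $J^+(p)$. Finite propagation speed [10] would give $w=0$ near $p$, a contradiction. The past is treated in the same way.

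(c) If $p\in\operatorname{supp}k\setminus J^-(K)$, the compact set $\operatorname{supp}k\cap J^+(p)$ misses $K$. A point maximizing a time function on it contradicts (b). The other inclusion is symmetric. ∎

## 4. Diagrams and their holonomy

Let $\Gamma$ be the group generated by symbols $s(F)$, subject to $s(0)=1$, (1) and (2). By (1), $c\mapsto s(c)$ is a homomorphism from $\mathbb R$ into the centre, and $s(F+c)=s(F)s(c)$.

The group $\Gamma$ is the fundamental group of the following 2-complex. It has two vertices $\oplus,\ominus$, and one edge from $\oplus$ to $\ominus$ for each $F$. Its faces are of two kinds:

* *bigons*, with sides $F$ and $k\cdot F$;
* *squares*, with consecutive sides $G+F+H,\ G+H,\ G,\ G+F$ as in (1).

We omit relations that are freely trivial. Give each square $q$ a cut $\Sigma_q$ from Lemma 1. The labels at a $\oplus$ corner agree near $C_q^+$, and those at a $\ominus$ corner agree near $C_q^-$.

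By van Kampen's lemma [11], every null-homotopic edge loop bounds a *diagram*. This is a finite contractible planar complex built from such edges and faces. The sides of one face are distinct edges: adjacent sides have different labels, and opposite sides are traversed in the same direction. An edge $e$ has a label $F_e$, a metric $g_e$, and endpoints $e^+,e^-$.

Simple connectivity gives the following principle.

**(D)** *If elements $\sigma_e$ of a group have trivial oriented product around every face, then there are elements $u_v$ of the subgroup they generate with $u_{e^-}=u_{e^+}\sigma_e$ for every edge $e$.*

A *link* $\lambda$ leads from one side $e$ of a face to another side $e'$, and carries a closed set $C_\lambda$ and an element $k_\lambda\in\mathcal G$.

* A bigon with $F_{e'}=k\cdot F_e$ gives a link with $C_\lambda=M$ and $k_\lambda=k$.
* A corner of sign $\pm$ of a square $q$ gives a link with $C_\lambda=C_q^\pm$ and $k_\lambda=1$.

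The reversed link carries $k_\lambda^{-1}$.

A *chain* is a sequence $(e_0,p_0),\dots,(e_r,p_r)$ joined by links $\lambda_i$, with $p_{i-1}\in C_{\lambda_i}$ and $p_i=\bar k_{\lambda_i}p_{i-1}$. Its *holonomy* is $m=k_{\lambda_r}\cdots k_{\lambda_1}$. By (P1),
$$m\cdot F_{e_0}=F_{e_r}\quad\text{near }p_r.\tag{5}$$
In particular, $\bar m$ is conformal near $p_0$. It also preserves the time orientations there.

**Lemma 3.** *If $e_r=e_0$, then $\bar m$ is the identity near $p_0$. In particular $p_r=p_0$.*

*Proof.* Consider the permutations $\sigma_e=\Omega_{F_e}^+(\Omega_{F_e}^-)^{-1}$ of the rays of $g_0$. They agree on the two sides of a bigon. In a square $q$, a germ of a ray at $\Sigma_q$ determines one ray for each of the four metrics. The two rays at a corner of sign $\pm$ share their $\pm$ end. So the product around the square is trivial.

By (D) we obtain bijections
$$\Phi_e=u_{e^+}\Omega_{F_e}^+=u_{e^-}\Omega_{F_e}^- .$$
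Transporting a germ of a ray along a link, at a point near $C_\lambda$, preserves its image under $\Phi$. For a bigon, both ends of the ray are preserved. At a $\oplus$ corner, the metrics differ only on a compact set $K$ below the cut. They therefore agree on the open future set $M\setminus J^-(K)\supset C^+$, and the future end is preserved. The $\ominus$ case is symmetric.

Let $(\ell,\tau)$ be a ray through a point $p$ near $p_0$. Transport along the chain returns the same ray. Hence $\bar mp\in\ell$ and $\tau(\bar mp)=\tau(p)$, so $\bar mp=p$. ∎

**Lemma 4.** *If all $k_\lambda$ are vertical, then every closed chain has holonomy $1$ near its base point.*

*Proof.* Every chain now stays at one point $p$. Draw it as a curve through the midpoints of its edges, crossing bigons and cutting off corners of squares. Call a closed chain a *loop* if it repeats no edge and passes into a new face at each edge. A loop is a simple closed curve. The $\oplus$ ends of the edges it crosses all lie on the same side of it, since this property persists through each bigon and each corner.

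*Reduction to loops.* Define a planar graph $P_p$ as follows.

* In each bigon, draw its link.
* In each square with $p\notin\Sigma_q$, draw the two corner links with $p\in C_\lambda$.
* In each square with $p\in\Sigma_q$, draw a cross joining the four midpoints to the centre.

Closed chains at $p$ give closed walks in a component $P'$ of $P_p$. The germ of the holonomy at $p$ depends only on the class of the walk in $\pi_1(P')$, and is multiplicative. This group is normally generated by the boundaries of the bounded complementary regions of $P'$.

Each such boundary, rounded off at the crosses, is a loop. Indeed, it crosses every edge it meets, always with the same sign on its left, so it cannot cross an edge in both directions. Call these *region loops*. It suffices to treat loops.

*Minimal counterexample.* Suppose that $\gamma$ is a loop at some $p\in\operatorname{supp}m$, where $m$ is its holonomy. Among all such pairs $(\gamma,p)$, choose one for which $\gamma$ encloses the fewest centres of squares. Assume that the $\oplus$ ends lie inside $\gamma$; the other case is its time reverse.

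The set $K=\operatorname{supp}m\cap\bigcap_{\lambda\in\gamma}C_\lambda$ is compact and nonempty. Replace $p$ by a point of $K$ maximizing a time function of $g_{e_0}$. By (5) and Lemma 2(b), there are points $p'\ne p$ of $\operatorname{supp}m\cap J^+(p)$ arbitrarily close to $p$. They do not lie in $K$.

All metrics along $\gamma$ have the same future cones near $p$. By strong causality, the points $p'$ therefore lie in $C_\lambda$ for every $\oplus$ corner of $\gamma$. So some $\ominus$ corner of $\gamma$ belongs to a square $q$ with $p\in\Sigma_q$.

The vertex of this corner is outside $\gamma$, so the centre of $q$ is inside. This centre lies on the component $P'$ of $P_p$ that carries $\gamma$. Thus no region loop of $P'$ encloses it. The region loops inside $\gamma$ consequently enclose fewer centres than $\gamma$, and have trivial holonomy near $p$.

But $\gamma$ is a product of conjugates of these region loops and their inverses. Hence $p\notin\operatorname{supp}m$, a contradiction. ∎

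## 5. Proof of Theorem B

**Lemma 5 (straightening).** *Attach elements $\kappa_\lambda\in\mathcal G$ to the links, with $\bar\kappa_\lambda=\bar k_\lambda$, with $\kappa_\lambda=1$ at corners, and with inverses on reversed links. Suppose their product along every closed chain is $1$ near its base point. Then there are $k_e\in\mathcal G$ such that*
$$k_{e'}\kappa_\lambda=k_e\quad\text{near }C_\lambda\tag{6}$$
*for every link $\lambda$ from $e$ to $e'$.*

*Proof.* Write $M=\mathbb R\times\Sigma_0$, with $\partial_t$ future timelike for $g_0$. Consider families $(X_e)$ of infinitesimal automorphisms of $M\times\mathbb R^n$, of the type allowed in $\mathcal G$ but with no support restriction. Call a family *compatible* if $\kappa_\lambda^*X_{e'}=X_e$ near $C_\lambda$ for every link. Sums of compatible families are compatible.

*Step 1: a compatible timelike family.* Fix $(e,p)$. By Lemma 3, the pairs $(e_i,p_i)$ reachable from it by chains have distinct edges. Choose one chain to each, and let $m_i$ be the product of the $\kappa_\lambda$ along it.

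Take a field $Z$ supported over a small neighbourhood $N$ of $p$. Require its projection to $M$ to be future $g_e$-timelike or zero everywhere, and nonzero at $p$. Put $m_{i*}Z$ on $e_i$, and $0$ on all other edges.

For small $N$ this family is compatible. If a link joins $(e_i,p_i)$ to $(e_j,p_j)$, then $\kappa_\lambda m_i=m_j$ over $N$ by hypothesis. For any other link, both sides of the compatibility condition vanish near the closed set $C_\lambda$.

The constant family $f\partial_t$ is also compatible, where $f\ge0$ vanishes on a sufficiently large compact set and equals $1$ outside a larger one. Add finitely many of the local families to it. We obtain a compatible family in which every $X_e$ projects to a future $g_e$-timelike field and equals $\partial_t$ outside a compact set $[-T,T]\times B$.

*Step 2: matching the flows.* Each $X_e$ is complete, and its flow lines run from $t=-\infty$ to $t=+\infty$. Let $\Omega_e^\pm$ be the unique bundle automorphism that carries $X_e$ to $\partial_t$ and is the identity for $\pm t>T$. Put $\sigma_e=\Omega_e^+(\Omega_e^-)^{-1}$.

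For a bigon, $\Omega_{e'}^\pm\kappa_\lambda=\Omega_e^\pm$. At a corner of sign $\pm$, we have $\Omega_{e'}^\pm=\Omega_e^\pm$ near $C^\pm$. Every flow line crosses each cut once, so the product of the $\sigma_e$ around each face is trivial, as in Lemma 3. By (D), the maps
$$\Phi_e=u_{e^+}\Omega_e^+=u_{e^-}\Omega_e^-$$
satisfy (6). They are trivial outside $\mathbb R\times B$, and equal $u_{e^\pm}$ for $\pm t>T$.

*Step 3: compact support.* In this step all automorphisms are trivial outside $\mathbb R\times B$. Consider those $u$ that commute with time translations and agree, for $t\gg0$, with an automorphism $w$ that is trivial for $t\ll0$. They form a group. It contains each $\sigma_e$, with $w=(\Omega_e^-)^{-1}$, and hence each $u_v$.

For a $\oplus$ vertex $v$ we can therefore choose $w_v$ trivial for $t\ll0$ and equal to $u_v^{-1}$ for $t\gg0$. For a $\ominus$ vertex put $w_v=u_v^{-1}w$, with $w$ chosen for $u_v$. This equals $u_v^{-1}$ for $t\ll0$ and is trivial for $t\gg0$.

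Conjugate each $w_v$ by a time translation. We can arrange that the supports for $\oplus$ vertices lie above all cuts, that those for $\ominus$ vertices lie below all cuts, and that these two sets of supports miss each other and every $\operatorname{supp}\kappa_\lambda$. Then $k_e=\Phi_ew_{e^+}w_{e^-}$ has compact support and still satisfies (6). ∎

**Lemma 6.** *Suppose $k_e=k_{e'}$ near $C_\lambda$ at every corner of a square. Then the labels $k_e\cdot F_e$ again form a square.*

*Proof.* Let $k$ be the element on the side $G$. The elements on $G+F$, $G+H$ and $G+F+H$ are then $ku$, $kv$ and $kuv$, where $u$ is supported above the cut and $v$ below it.

By (P2), $F'=u\cdot(G+F)-G$ is supported above the cut, and $H'=v\cdot(G+H)-G$ below it. Again by (P2),
$$uv\cdot(G+F+H)=u\cdot(G+F+H')=G+F'+H'.$$
So we have a square before applying $k$. Applying $k$ preserves squares by (P1), (P3) and (P4). ∎

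**Proposition 7.** *In $\Gamma$, $s(F)=s(F')$ if and only if $F\in\mathcal G\cdot F'$.*

*Proof.* Sufficiency is (2). For necessity, take a diagram with boundary labels $F,F'$.

Apply Lemma 5 with $\kappa_\lambda$ the pure diffeomorphism $\bar k_\lambda$, as Lemma 3 permits. Relabel each edge by $k_e\cdot F_e$. By Lemma 6 this gives a diagram, and its bigon elements $k_{e'}k_\lambda k_e^{-1}$ are vertical.

By Lemma 4, we can apply Lemma 5 to the new diagram with $\kappa_\lambda=k_\lambda$. After a second relabelling, the two sides of every bigon have equal labels.

The alternating sum of the labels around every face is now exactly zero, constants included. Summing over the faces shows that the two boundary labels are equal. They lie in the orbits of $F$ and $F'$. ∎

*Proof of Theorem B.* If $s(c)=1$, then $c\in\mathcal G\cdot0$ by Proposition 7, so $c=0$ by Lemma 2. Thus $\mathbb R$ embeds in the centre of $\Gamma$.

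Extend the character $s(c)\mapsto e^{ic}$ by zero to $\Gamma$. The result is positive definite and invariant under conjugation. Its GNS representation satisfies (1), (2) and $S(c)=e^{ic}$. It also satisfies the shift relation in (3), because $\psi\cdot F-\psi_LF\in2\pi\mathbb Z$. We obtain a tracial state on $\mathfrak A$.

Proposition 7 gives the formula for the trace, and Lemma 2 gives uniqueness of $(k,c)$. ∎

## 6. Proof of Theorem A

### Two further tools

In a diagram, choose $y_v\in\Gamma$ with $y_{e^-}=y_{e^+}s(F_e)$, using (D).

**Lemma 8 (insertion).** *Fix an occurrence of an edge $e$ in the boundary word and a point $p$. There is a chain, possibly of length zero, from $(e,p)$ to some $(e',p')$, where $e'$ is the edge of another boundary occurrence.*

*Let $m$ be its holonomy. For all $H$ supported in a sufficiently small neighbourhood of $p$ with $F_e+H\in\mathcal F$, put $H'=m\cdot(F_e+H)-m\cdot F_e$. Then*
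$$y_{e^+}\,s(F_e+H)\,y_{e^-}^{-1}=y_{e'^+}\,s(F_{e'}+H')\,y_{e'^-}^{-1}.$$

*Proof.* For each pair (edge, point), select one link in every adjacent face. In a bigon take its link. In a square take the $\oplus$ corner if the point lies in $C^+$, and the $\ominus$ corner otherwise.

This rule is symmetric, so it defines a graph. The degree of a node is $2$ minus the number of boundary occurrences of its edge. By Lemma 3 the components are finite. The component of $(e,p)$ is therefore the required path.

We check the identity one link at a time. For a bigon it is (2), and (5) and (P3) show that the transported perturbation has the stated form.

Consider a $\oplus$ corner with labels $F_a,F_b$. A perturbation $H$ supported close to a point of $C^+$ misses the causal past of $\operatorname{supp}(F_b-F_a)$. By Lemma 1 and (1), $F_b+H\in\mathcal F$ and
$$s(F_b+H)s(F_b)^{-1}=s(F_a+H)s(F_a)^{-1}.$$
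Conjugating by $y_v$ at the common vertex gives the claim. At a $\ominus$ corner, use in the same way
$$s(F_b)^{-1}s(F_b+H)=s(F_a)^{-1}s(F_a+H).\qquad∎$$

**Lemma 9 (generic metrics).** *Let $B$ be a coordinate ball with compact closure in its chart, $g$ a metric, and $\mathcal L$ a finite list of metrics on $M$. There are $r$ and arbitrarily small smooth perturbations $g'$ of $g$, supported in $\bar B$, with the following property. No $r$-jet of $g'$ at a point of $B$ is conformally equivalent to the $r$-jet of $g'$ at another point of $B$, or to any $r$-jet of a metric in $\mathcal L$.*

*Proof.* The space of $r$-jets of symmetric tensors has dimension $D=\frac{d(d+1)}2\binom{r+d}d$. Conformal equivalences of $r$-jets are parametrized by a manifold $Y$ of dimension at most $d\binom{r+1+d}d+\binom{r+d}d$. Since $d\ge3$, we can choose $r$ with $D>\dim Y+2d$.

Fix disjoint compact sets $P,P'\subset B$ and a compact set $Y_0\subset Y$. In the Fréchet space of perturbations supported in $\bar B$, consider those for which
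$$j^r_pg'=a^*j^r_{p'}g'\quad\text{for some }(p,p',a)\in P\times P'\times Y_0.$$
This set is closed. To see that it has empty interior, add to any perturbation a tensor polynomial of degree at most $r$, multiplied by a cutoff equal to $1$ near $P$ and $0$ near $P'$. The displayed equation determines the polynomial smoothly from $(p,p',a)$. By the dimension inequality, the bad polynomials have measure zero.

The same argument works with a metric of $\mathcal L$ on the right, and $P'$ compact in any chart of $M$. Countably many such sets cover all cases, so Baire's theorem applies. ∎

We also need cutoffs. For a functional $R$ and smooth $0\le\rho\le1$, put $R_\rho[\phi]=R[\rho\phi]$. This multiplies the kinetic coefficient of $R$ by $\rho^2$, and
$$\operatorname{supp}(R_\rho-R_{\rho'})\subset\operatorname{supp}R\cap\operatorname{supp}(\rho-\rho').$$

### Proof of A(a)

**Step 1: reduction to the group.** Let $k$ approximate $h$ on $O$. Then $Q=\delta_{k^{-1}}L$ is supported outside $O$. For $F\in\mathcal F_0(O)$ put
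$$\Theta F=k^{-1}\cdot(k_*F)=\zeta_k(F+Q).$$
By (2), $US(F)=S(\Theta F)U$. The properties of $\zeta_k$ give:

* $\Theta F-\Theta0=\theta_hF$;
* $\operatorname{supp}(\Theta F-\Theta F')=\operatorname{supp}(F-F')$;
* $\Theta(F+H)=\Theta F+H$ for affine $H$;
* $g_{\Theta F}$ is conformal to $g_{F+Q}$.

Write $S(y)$ for the image of $y\in\Gamma$ in $\mathfrak A$, and set $\hat U(y)=\operatorname{tr}(S(y)^*U)$. Representatives of $\Gamma/s(\mathbb R)$ give an orthonormal basis of $L^2(\mathfrak A,\operatorname{tr})$. Hence $\sum_{\Gamma/s(\mathbb R)}|\hat U|^2=1$.

Fix $z$ with $\hat U(z)\neq0$, and put
$$z_F=s(\Theta F)\,z\,s(F)^{-1}.$$
The trace property gives $\hat U(z_F)=\hat U(z)$. Consequently:

* **(i)** The elements $z_F$ take finitely many values modulo $s(\mathbb R)$.
* **(ii)** If $z_{F'}=s(c)z_F$, then $c\in2\pi\mathbb Z$.

**Step 2: generic functionals.** Fix words for $z$ and for representatives of these finitely many values. Given $F^0\in\mathcal F_0(O)$ and a ball with $\bar B\subset O$, apply Lemma 9 to $g_{F^0}$. Let the list consist of $g_0$, $g_{F^0+Q}$ and the metrics of all letters in the fixed words. Call the resulting small kinetic perturbation $F\in\mathcal F_0(O)$ of $F^0$ *generic on $B$*.

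Take a diagram for $s(\Theta F)\,z\,s(F)^{-1}z_F^{-1}=1$, written with the fixed words and constant letters. Apply Lemma 8 to the letter $F$ and a point $p\in B$.

By genericity, the chain must end on the letter $\Theta F$. It ends at a point of $B$, since outside $B$ the jets of $g_{F+Q}$ are those of $g_{F^0+Q}$. Genericity then forces $\bar m$ to fix every point near $p$. Thus $m=(A,\psi)$ is vertical on a neighbourhood $N$ of $p$. Shrinking $N$, we obtain from (5) and Lemma 8
$$m\cdot F=\Theta F\quad\text{near }p,\tag{7}$$
$$z_F=s\big(\Theta F+m\cdot(F+H)-m\cdot F\big)\,z\,s(F+H)^{-1}\tag{8}$$
whenever $\operatorname{supp}H\subset N$ and $F+H\in\mathcal F$.

*If $A=1$ near $p$, then $m=1$ near $p$.* Indeed, for $H=\langle\phi,j\rangle$ supported there, (8) and (P5) give $z_F=s(\langle\psi,j\rangle)z_{F+H}$. By (ii), $\langle\psi,j\rangle\in2\pi\mathbb Z$ for all such $j$. So $\psi=0$ near $p$.

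**Step 3: in case (II), $A=1$ on $N$.** Suppose that $A\ne1$ throughout a nonempty open set $N'\subset N$. Put $G=\Theta F$. As $n=1$, the Euler–Lagrange expression of $L+G$ has the form $-\Box\phi+f(x,\phi)$.

Shrink $N'$ so that it is connected, causally convex for $g_G$, and satisfies one of the following:

* **(α)** $f(x,\cdot)$ is affine for all $x\in N'$.
* **(β)** For some $\delta>0$, no function $f_\phi(x,\cdot)$ with $x\in N'$ has a period in $(0,\delta)$.

This is possible because a locally uniform limit of continuous functions with periods tending to zero is constant.

Let $P=-\Box+f_\phi(x,0)$. Choose a smooth solution of $Pw=0$ that is not identically zero on $N'$. Choose test functions $j_1,j_2,\dots$ with pairwise spacelike supports in $N'$, normalized by $\langle w,(A-1)j_\nu\rangle=\nu$. Put $H_\nu=\langle\phi,j_\nu\rangle$. All pairings use the volume of $g_G$.

Write $a(H)=s(G+H)s(G)^{-1}$. By (1), $a(H+H')=a(H)a(H')=a(H')a(H)$ when the supports are spacelike. By (8),
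$$z_{F+H_\nu}z_F^{-1}=a(H_\nu)\,a(m_*H_\nu)^{-1}.$$
By (i), two of these elements, with indices $\nu\neq\mu$, agree modulo $s(\mathbb R)$. Rearranging gives
$$s(G+H_\nu+m_*H_\mu)=s(G+m_*H_\nu+H_\mu+c).$$

By Proposition 7, some element of $\mathcal G$ maps the first argument to the second. By Lemma 2 it is vertical and supported in $N'$. By (P5) and (II) it is a shift $\chi$. Comparing Euler–Lagrange expressions gives
$$-\Box\chi+f(x,\phi+\chi)-f(x,\phi)=(A-1)(j_\nu-j_\mu)\qquad\text{for all }\phi.$$

Thus $\chi(x)$ is zero or a period of $f_\phi(x,\cdot)$. In case (β), continuity, connectedness and compact support in $N'$ force $\chi=0$. In both cases, therefore, $P\chi=(A-1)(j_\nu-j_\mu)$. Pairing with $w$ gives $0=\nu-\mu$, a contradiction.

**Step 4: $\theta_hF-F$ is constant.** In case (I) this is immediate.

In case (II), fix $F^0\in\mathcal F_0(O)$ and $p\in O$. Choose a ball with $\bar B\subset O$ and $p\in\partial B$, and let $F$ be a perturbation of $F^0$ that is generic on $B$. By Steps 2 and 3 and equation (7), the Euler–Lagrange expression of $\Theta F-F$ vanishes on $B$. Outside $\bar B$ it equals that of $\Theta F^0-F^0$. By continuity, the latter vanishes at $p$.

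So $\Theta F^0-F^0$ is supported outside $O$, and in particular so is $\Theta0$. The functional $\Theta F^0-\Theta0-F^0$ is then supported both inside and outside $O$, and is constant.

Write $c(F)=\theta_hF-F\in\mathbb R$. The function $c$ has the additivity property (P3), ignores constants, and satisfies $c(0)=0$.

**Step 5: $c$ is locally constant modulo $2\pi$.** Fix $F\in\mathcal F_0(O)$ and compact sets $K\subset\operatorname{int}K'$, $K'\subset O$. Call a functional $G$ of the allowed form *close* if $G-F$ is supported in $K'$ and its kinetic coefficient has norm less than $\varepsilon$. For small $\varepsilon$, all close functionals lie in $\mathcal F_0(O)$.

For $p\in K$, change the lower-order terms of $L+F$ near $p$ to the potential $\sum_{a=1}^na\,\phi_a^3$. Then make the functional generic on a small ball around $p$. We can do this so that the result $F_p$ is close.

The holonomy $m$ of Step 2 for $F_p$ has $A=1$ near $p$. In case (II) this is Step 3. In case (I), equation (7) says that $m_LF_p=F_p$ near $p$. So $A$ is orthogonal and preserves $\sum a\phi_a^3$. The Hessian determinant of this cubic is proportional to $\prod\phi_a$, so $A$ is a signed permutation. The distinct positive coefficients force $A=1$.

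Hence $m=1$ near $p$, by Step 2. By (8), (P2) and (ii), there is a neighbourhood $N_p\subset K'$ of $p$ such that
$$c(F_p+H)\equiv c(F_p)\pmod{2\pi}\tag{9}$$
whenever $\operatorname{supp}H\subset N_p$ and $F_p+H$ is close.

Choose a cutoff $\rho$ supported in $N_p$ and equal to $1$ on a smaller neighbourhood $N_p'$. Let $G,G'$ be close, with $\operatorname{supp}(G'-G)\subset N_p'$. Then $\tilde G=F_p+(G-F_p)_\rho$ and $\tilde G+G'-G$ are close, and $\tilde G=G$ on $N_p'$. Additivity and (9) give
$$c(G')-c(G)=c(\tilde G+G'-G)-c(\tilde G)\equiv0\pmod{2\pi}.$$

Take a finite partition of unity $(\rho_i)$ near $K$, subordinate to the sets $N_p'$. If $G$ is close and $\operatorname{supp}(G-F)\subset K$, the functionals $F+(G-F)_{\rho_1+\dots+\rho_i}$ lead from $F$, up to a constant, to $G$ by steps of this kind. So $c(G)\equiv c(F)$.

Thus $c$ is constant modulo $2\pi$ along every path in the definition of $\mathcal F_0(O)$. Since $c(0)=0$, this proves (a). ∎

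### Proof of A(b)

Necessity is (a). For sufficiency, let $K=\bar O$. Choose a relatively compact, causally convex open set $O_1\supset K$, and a local approximation $k$ of $h$ on $O_1$. Put $R=\zeta_k0$.

For a shift $\psi$ supported in $O_1$, we have $\zeta_k(\delta_\psi L)=\psi_*R+\delta_\psi L$. The hypothesis gives $\psi_*R-R\in2\pi\mathbb Z$. Scaling $\psi$ shows that this difference is zero. So $R$ is supported outside $O_1$, which contains $J^+(K)\cap J^-(K)$.

Choose a cutoff $\rho$ equal to $1$ near $\operatorname{supp}R\cap J^-(K)$ and to $0$ near $\operatorname{supp}R\cap J^+(K)$. The metrics of $R$ and $R_\rho$ are conformal to $g_0$. For $F\in\mathcal F_0(O)$, two applications of (1) give
$$S(R)^{-1}S(\zeta_kF)=S(R)^{-1}S(R+F)=S(R_\rho)^{-1}S(F)S(R_\rho).$$
Substituting in (4) yields the implementer $US(R_\rho)^{-1}$. ∎

## 7. Two examples

Take $n=1$ on Minkowski space. Let $W(F)$ be the density $W_{abcd}W^{abcd}\,d\mu$ formed from the Weyl tensor of $g_F$. Both examples have the form $\zeta_kF=F-c(k,F)$, where $c(k,F)$ is the integral over $\operatorname{supp}k$ of a local expression in $k$ and $g_F$, and
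$$c(kk',F)=c(k,k'_LF)+c(k',F).\tag{10}$$
Such maps satisfy the conditions of [1]. Support and additivity follow from locality of the integral. The remaining renormalization group conditions hold because $c$ depends on $F$ only through the metric. Equation (10) is the cocycle relation.

**A symmetry that is implemented nowhere.** Let $d=4$, and let $L$ be the massless free or $\phi^4$ Lagrangian. Let $A_k$ be the rescaling factor of $k$, so that $A_{kk'}=A_k\cdot(A_{k'}\circ\bar k^{-1})$. For $b\ne0$ consider the conformal anomaly
$$c(k,F)=b\int\log A_k\;W(k_LF).$$
Conformal invariance of $W$ gives (10). This anomaly is regular, so $\mathfrak A\ne0$.

The anomaly is invariant under the dilations $h_\lambda:\phi(x)\mapsto\lambda\phi(\lambda x)$. So the dilations act by automorphisms of $\mathfrak A$. However,
$$\theta_{h_\lambda}F=F-b\log\lambda\int W(F).$$
The second variation of $\int W$ at the flat metric is the linearized Bach operator, which is nonzero. The integral therefore takes arbitrarily small nonzero values on $\mathcal F_0(O)$, for every nonempty open $O$. By Theorem A, for $\lambda\ne1$ no unitary of $\mathfrak A$ implements $h_\lambda$ on any nonempty open region.

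**An anomaly whose algebra is zero.** Let $d=6$. The rescaling $\phi\mapsto A\phi$ multiplies $W(F)$ by $A$. Hence
$$c(k,F)=k_*\langle\phi,W(F)\rangle-\langle\phi,W(k_LF)\rangle$$
is a constant, and it satisfies (10). For shifts, $c(\psi,F)=\langle\psi,W(F)\rangle$ takes every real value. Relations (2) and (3) force $e^{ic(\psi,F)}=1$, so $\mathfrak A=0$.
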